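\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}

\title{The $(-k)$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An indecomposable directed graph is $(-k)$-critical if it has exactly
$k$ vertices whose individual removal leaves an indecomposable graph. Schmerl
and Trotter determined these graphs for $k=0$, and Belkhechine, Boudabbous and
Elayech did so for $k=1$. We give a characterization for every $k$: the
$(-k)$-critical graphs are exactly the graphs generated, by three explicit
operations, from those of order at most $250(k+5)^2$. The exponent $2$ is best
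possible. We also prove that, for each $k\geq3$, there are
$\Theta(n^{k-3}12^n)$ nonisomorphic $(-k)$-critical graphs of order $n$. For
tournaments, and for undirected graphs, the number is $\Theta(n^{k-3}2^n)$.
\end{abstract}

\noindent{\bf Key words:} interval, indecomposable graph, critical vertex,
$(-k)$-critical graph, indecomposability graph, enumeration.

\section{Introduction}

\subsection{Generalities}

All \emph{graphs} are finite, directed and loopless. Let $G$ be a graph with
vertex set $V$. We write $G(X)$ for the subgraph induced by $X\subseteq V$, and
$G-X$ for $G(V-X)$. An ordered pair of distinct vertices has one of four
\emph{types} $[x,y]$, which records which of $(x,y)$ and $(y,x)$ are arcs. If
$[x,y]=\lambda$, we put $\lambda^\star=[y,x]$.

It is convenient to introduce an \emph{ideal point} $\infty_\lambda$ for each
type $\lambda$, with $[\infty_\lambda,x]=\lambda$ and
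$[x,\infty_\lambda]=\lambda^\star$ for all $x\in V$. Ideal points are not
vertices. For $X\subseteq V$, the set $\wh X$ consists of $X$ and the four ideal
points.

An element $z\notin X$ is \emph{uniform} on $X$ if $[z,x]$ is the same for all
$x\in X$. A vertex $z$ \emph{splits} a set $X\subseteq\wh V$ if $z\notin X$ and
$z$ is not uniform on $X$. The set of vertices that split $X$ is denoted by
$s(X)$, and $s(u,v)$ stands for $s(\{u,v\})$. Two elements $u,v$ of $\wh V$
\emph{agree} on $X$ if $s(u,v)\cap X=\emptyset$. We often use two obvious facts.
A vertex that is uniform on $X$ or on $Y$ does not split $X\cap Y$. If
$X\cap Y\neq\emptyset$, then $s(X\cup Y)\subseteq s(X)\cup s(Y)$.

A family of sets is \emph{laminar} if any two members are nested or disjoint. A
laminar family of nonempty subsets of a $w$-set, $w\geq2$, has fewer than $2w$
members, and at most $w-2$ of them have size between $2$ and $w-1$.

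\subsection{Indecomposable graphs}

The \emph{intervals} (or modules) of $G$ are the sets $X\subseteq V$ with
$s(X)=\emptyset$. An interval $X$ is \emph{nontrivial} if $2\leq|X|<|V|$. We
call $G$ \emph{indecomposable} (or prime) if $|V|\geq3$ and $G$ has no
nontrivial interval, and \emph{decomposable} otherwise. In an indecomposable
graph, $s(u,v)\neq\emptyset$ for all distinct $u,v\in\wh V$. A set $X$ is called
indecomposable when $G(X)$ is. The following classical facts, due to Ehrenfeucht
and Rozenberg, are the only results on indecomposability that we use without
proof.

\begin{lemma}[\cite{EHR}]\label{ER}
Let $G$ be a graph.
\begin{enumerate}
\item If $G$ is indecomposable, it has an indecomposable set of size $3$ or $4$.
\item If $X$ is indecomposable and $X\cup\{x\}$ is not, then exactly one element
of $\wh X$ agrees with $x$ on $X$. We call it the \emph{twin} of $x$ in $X$.
\item If $G$ and $X$ are indecomposable and $|V-X|\geq2$, then $X\cup\{x,y\}$ is
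indecomposable for some distinct $x,y\in V-X$.
\end{enumerate}
\end{lemma}

The next lemma is also implicit in \cite{EHR}.

\begin{lemma}\label{two}
Let $x\neq y$ be vertices such that $U=V-\{x,y\}$ is indecomposable. Let
$a,b\in\wh U$ be distinct and not both ideal. If $s(a,y)=\{x\}$ and
$s(x,b)=\{y\}$, then $G$ is indecomposable.
\end{lemma}

\begin{proof}
By symmetry assume $a\in U$. Let $N$ be an interval with $|N|\geq2$. If
$N=\{x,y\}$, then $a$ and $b$ agree on $U$, which is impossible. Suppose
$N\cap U=\{t\}$. Then $y\in N$ forces $t=a$ and $x\in N$, while $x\in N$ forces
$t=b$ and $y\in N$. This contradicts $a\neq b$. Hence $U\subseteq N$. Since $a$
splits $U-\{a\}$, so does $y$. Thus $y\in N$, and then $x\in N$.
\end{proof}

Our main tool is an uncrossing property of the sets that are split by a single
vertex.

\begin{lemma}\label{cross}
Let $G$ be indecomposable, and let $M,N\subseteq V$ satisfy $s(M)=\{x\}$ and
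$s(N)=\{y\}$, with $x\neq y$.
\begin{enumerate}
\item[(i)] If $x\notin N$ and $y\notin M$, then $|M\cap N|\leq1$.
\item[(ii)] If $x\in N$, $y\in M$ and $M\cap N\neq\emptyset$, then $M\cup N=V$.
\item[(iii)] If $x\notin N$, $y\in M$ and $M\not\subseteq N\cup\{y\}$, then
$|N-M|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the set $M\cap N$ is an interval, and in (ii) so is $M\cup N$. In (iii),
take $t\in M-(N\cup\{y\})$. The vertices of $N-M$ are uniform on $M$, so every
vertex of $M$ sees them as $t$ does, that is, uniformly. The vertices outside
$M\cup N$ are uniform on $N$. Hence $N-M$ is an interval.
\end{proof}

\subsection{Critical graphs}

In an indecomposable graph $G$, we call \emph{critical} the vertices $x$ for
which $G-x$ is decomposable. If exactly $k$ vertices are not critical, $G$ is
\emph{$(-k)$-critical}. The case $k=0$ was settled by Schmerl and Trotter
\cite{ST} and by Bonizzoni \cite{Bo}. The case $k=1$, raised by Y.~Boudabbous
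and Ille \cite{BI}, was settled for tournaments in \cite{BBD}, and for all
graphs of order at least $7$ by Belkhechine, I.~Boudabbous and Elayech
\cite{BBE}. For arbitrary $k$, Marweni \cite{M} described the $(-k)$-critical
trees. A related line of work \cite{BDI,Sa,BBI} concerns the graphs in which
every vertex outside a given indecomposable set $X$ is critical. It describes
the part outside $X$ by means of half graphs, while $G(X)$ is arbitrary. See
\cite{I} for a general account.

In this article we treat all graphs and all $k$. We show that a $(-k)$-critical
graph consists of at most $k+4$ vertices, of \emph{ladders} whose ends are among
these vertices or are ideal, and of $O(k^2)$ \emph{threads}. We deduce that the
$(-k)$-critical graphs are exactly the graphs generated by three operations from
those of order at most $250(k+5)^2$ (Theorem~\ref{main}). Unlike the
classification of \cite{BBE} for $k=1$, this leaves the finitely many generators
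unlisted; note that every indecomposable graph is a generator for some $k$ or
arises from one. The description is nevertheless precise enough to give, for
every $k\geq3$, the number of $(-k)$-critical graphs of order $n$ up to a
constant factor (Theorem~\ref{count}).

Ladders are the paths of the indecomposability graph studied in \cite{BI,BBE},
and correspond to the half graphs of \cite{BDI,BBI}. Threads are a special kind
of the chains of Chudnovsky, Kim, Oum and Seymour \cite{CKOS}, which are
analogous to the pin sequences of \cite{BHV}. Such configurations also occur in
the minimal indecomposable graphs of Cournier and Ille \cite{CI}. The central
new step is the bound on the number of threads (Section~\ref{sec:threads}).

\section{Characterization of the $(-k)$-critical graphs}

A \emph{frame} of an indecomposable graph $G$ is a set $W\subseteq V$ with
$|W|\geq3$ that contains all the noncritical vertices. The \emph{trace} of a set
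$N$ is $N\cap W$. It is \emph{proper} if $2\leq|N\cap W|<|W|$. A vertex
$x\in V-W$ is \emph{separating} if some interval $N$ of $G-x$ has a proper
trace; then $s(N)=\{x\}$. We study the nonseparating and the separating vertices
in turn.

\subsection{Indecomposability graph}

Ille's \emph{indecomposability graph} $I(G)$ is the undirected graph on $V$
whose edges are the pairs $\{x,y\}$ such that $G-\{x,y\}$ is indecomposable. The
next two lemmas are known. We include short proofs in our notation.

\begin{lemma}[\cite{BI}]\label{deg}
Let $x$ be a critical vertex of an indecomposable graph $G$, and let $y$ be a
neighbour of $x$ in $I(G)$. There is a unique $y'\in\wh V$ with $s(y,y')=\{x\}$.
The neighbours of $x$ in $I(G)$ are $y$ and, if it is a vertex, $y'$.
\end{lemma}

\begin{proof}
The element $y'$ is the twin of $y$ in $V-\{x,y\}$. If it is a vertex, then
$G-\{x,y'\}\simeq G-\{x,y\}$. For any other $z$, the elements $y$ and $y'$ agree
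on $V-\{x,z\}$, so this set is decomposable.
\end{proof}

\begin{lemma}[\cite{BBI}]\label{partner}
Let $G$ be indecomposable, and let $X$ be an indecomposable set containing all
the noncritical vertices. Then every $z\in V-X$ has a neighbour in $I(G)$
outside $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ER}(3), every indecomposable set containing $X$ has a complement
of even size, and some set $V'=V-\{x,y\}\supseteq X$ with $x\neq y$ is
indecomposable. We may assume $z\in V'$. By parity, $X$ contains the noncritical
vertices of $G(V')$. By induction on $|V-X|$, some set $Y=V'-\{z,z'\}$ with
$z'\in V'-(X\cup\{z\})$ is indecomposable. Suppose that none of $x,y,z'$ is a
neighbour of $z$ in $I(G)$.

Let $u$ and $v$ be the twins of $x$ and $y$ in $V'$. Since $G$ is
indecomposable, $s(x,u)=\{y\}$ and $s(y,v)=\{x\}$, and $u,v$ are distinct and
not both ideal. We have $u\neq z$, for otherwise $Y\cup\{z',x\}$ is
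indecomposable. Likewise $v\neq z$. Since $Y\cup\{x,y\}$ is decomposable,
Lemma~\ref{two} shows that $u$ and $v$ are not both in $\wh Y$. So we may assume
$u=z'$ and $v\in\wh Y$.

Now $Y\cup\{z,x\}$ is indecomposable, and $y$ has a twin $v'$ in it. If $v'=z$,
then $Y\cup\{x,y\}$ is indecomposable. If $v'=x$, then $v$ and $z'$ agree on
$V'$. If $v'\in\wh Y$, then $v'=v$, so $x\notin s(y,v)$. Each case is
impossible.
\end{proof}

\subsection{The nonseparating vertices}

\begin{definition}
A \emph{ladder} of \emph{length} $r\geq2$ is a sequence $v_0,\dots,v_{r+1}$ of
distinct elements of $\wh V$ such that $v_1,\dots,v_r$ are vertices and
$s(v_{i-1},v_{i+1})=\{v_i\}$ for $1\leq i\leq r$. Its \emph{ends} are $v_0$ and
$v_{r+1}$, and its \emph{interior} is $\{v_1,\dots,v_r\}$. It is \emph{even} or
\emph{odd} according to the parity of $r$. Ladders are \emph{parallel} if they
have the same ends and pairwise disjoint interiors.
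\end{definition}

The graph $G-v_i$ is decomposable for each interior vertex $v_i$. The following
properties are immediate.
\begin{itemize}
\item[(L1)] If the vertex $z$ is not interior, then $[z,v_i]$, for $v_i\neq z$,
depends only on the parity of $i$.
\item[(L2)] An interior vertex $v_i$ sees $v_{i-1},v_{i-3},\dots$ with one type,
and $v_{i+1},v_{i+3},\dots$ with a different type.
\item[(L3)] If $v_j$ and $v_{j+2}$ are vertices, then replacing $v_{j+2}$ by
$v_j$ is an isomorphism from $G-\{v_j,v_{j+1}\}$ onto $G-\{v_{j+1},v_{j+2}\}$.
\end{itemize}

\begin{remark}\label{pattern}
If $r\geq4$, the type $[v_i,v_j]$, where $i<j$ and $v_i,v_j$ are not both ideal,
depends only on the parities of $i$ and $j$. (Lower $j$ by steps of $2$ until
$j\leq i+2$, then lower $i$ by $2$, and repeat.)
\end{remark}

\begin{remark}\label{odd}
The ends of an odd ladder are split by $v_1$, and by interior vertices only.
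Hence two odd ladders are never parallel.
\end{remark}

\begin{proposition}\label{ladders}
Let $W$ be a frame of an indecomposable graph $G$. The separating vertices are
the isolated vertices of $I(G)-W$. Every other component of $I(G)-W$ is the
interior of a ladder with ends in $\wh W$.
\end{proposition}

\begin{proof}
An interval of $G-x$ with a proper trace induces a nontrivial interval of
$G-\{x,y\}$ for every $y\notin W$. So the separating vertices are isolated in
$I(G)-W$.

Let $x\in V-W$ be nonseparating. Choose a minimal set $X$ with
$W\subseteq X\subseteq V-\{x\}$ such that no interval of $G(X)$ has a proper
trace. Suppose that $N$ is a nontrivial interval of $G(X)$. If $W\subseteq N$,
we can replace $X$ by $N$. Otherwise $|N\cap W|\leq1$, and we can delete all the
vertices of $N$ but one, keeping $N\cap W$. Indeed, for each interval $N'$ of the
smaller graph, $N'$ or $N'\cup N$ is an interval of $G(X)$ with the same trace.
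Hence $X$ is indecomposable, and $x$ is not isolated by Lemma~\ref{partner}.

By Lemma~\ref{deg}, a component of $I(G)-W$ with $r\geq2$ vertices is a cycle or
a path $v_1,\dots,v_r$. For a cycle we have $s(v_{i-1},v_{i+1})=\{v_i\}$ with
indices modulo $r$. If $r$ is odd, the cycle is then a nontrivial interval. If
$r$ is even, $v_1$ is uniform on $\{v_2,v_4,\dots,v_r\}$ although it splits
$\{v_r,v_2\}$. So the component is a path.

Lemma~\ref{deg} provides $v_0,v_{r+1}\in\wh W$ such that
$s(v_{i-1},v_{i+1})=\{v_i\}$ for $1\leq i\leq r$. It remains to check that
$v_0\neq v_{r+1}$. If $r$ is odd, then $[v_1,v_0]\neq[v_1,v_{r+1}]$. If $r$ is
even and $v_0=v_{r+1}$, then $\{v_0,\dots,v_r\}$ or $V-\{v_1,\dots,v_r\}$ is a
nontrivial interval, according as $v_0$ is a vertex or is ideal.
\end{proof}

\subsection{The separating vertices}\label{sec:threads}

\begin{definition}
A \emph{thread} with \emph{base} $B\subseteq V$ is a sequence $p_1,\dots,p_m$ of
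distinct vertices outside $B$ such that $s(B_i)=\{p_i\}$ for $1\leq i\leq m$,
where $B_i=B\cup\{p_1,\dots,p_{i-1}\}$.
\end{definition}

For $i\geq2$, the vertex $p_i$ sees all of $B_{i-1}$ with one type $\alpha_i$,
and it sees $p_{i-1}$ with a type $\beta_i\neq\alpha_i$. The \emph{letters}
$(\alpha_i,\beta_i)$, for $2\leq i\leq m$, form the \emph{word} of the thread.
The vertices outside the thread and its base are uniform on $B_m$. Any run of
consecutive vertices of a thread is a thread. Since $|B|\geq2$, we also have the
following.

\begin{remark}\label{delete}
If $z$ is not on the thread, then $p_2,\dots,p_m$ is a thread of $G-z$.
\end{remark}

\begin{lemma}\label{rigid}
Let $p_1,\dots,p_m$ be a thread of any graph, and let $N$ be an interval with
$|N|\geq2$. If $p_i\in N$ for some $i<m$, then $N$ contains the whole thread.
\end{lemma}

\begin{proof}
The vertex $p_i$ splits $B_i$ and no other vertex does, so $N$ must meet $B_i$.
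Hence $p_{i+1}\in N$. Suppose that $i\geq2$ and $p_{i-1}\notin N$. Then
$\alpha_{i+1}=\beta_i\neq\alpha_i$, so $B_{i-1}\subseteq N$, and $p_{i-1}$ splits
$N$. This is absurd. The lemma follows by induction in both directions.
\end{proof}

For the rest of this subsection, $G$ is indecomposable and $W$ is a frame. A
\emph{tower} is a sequence $M_1\subset\dots\subset M_m$ of sets with the same
proper trace $T$, such that $s(M_i)=\{x_i\}$ with $x_i\notin W$ for all $i$, and
$x_i\in M_{i+1}$ for $i<m$. Its \emph{pivots} $x_i$ are separating vertices. Its
\emph{gaps} are the sets $Y_i=M_{i+1}-(M_i\cup\{x_i\})$, which avoid $W$. If
$Y_i,\dots,Y_{j-1}$ are empty, then $x_i,\dots,x_j$ is a thread. A tower is
\emph{maximal} if no set can be added to it.

\begin{lemma}\label{tower}
Let $T$ be a proper trace. The vertices $x\notin W$ such that $G-x$ has an
interval with trace $T$ are all pivots of one maximal tower with trace $T$.
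\end{lemma}

\begin{proof}
For each such $x$, let $M_x$ be the smallest interval of $G-x$ containing $T$.
Its trace is $T$. For $x\neq y$, Lemma~\ref{cross}(i) and (ii) show that exactly
one of $x\in M_y$ and $y\in M_x$ holds, say the first. Then $M_x\cap M_y$ is an
interval of $G-x$, so $M_x\subset M_y$. Thus the sets $M_x$ form a tower, and we
extend it to a maximal one.
\end{proof}

We now show that a maximal tower has few nonempty gaps. A vertex $v$ outside
$M_1\cup\{x_1\}$ sees all of $M_1$ with one type $\alpha(v)$. For each type
$\lambda$, put
\[
E_\lambda=\{v\in M_m-M_2:\alpha(v)\neq\lambda\}.
\]
If $E_\lambda\neq\emptyset$, let $e_\lambda$ be the largest $j$ such that
$E_\lambda\not\subseteq M_j$. Every $b\in\wh W-T$ is uniform on $M_m$, so
\begin{equation}\label{E}
s(a,b)\cap(M_m-M_2)=E_{[a,b]}\qquad\text{for $a\in T$ and $b\in\wh W-T$.}
\end{equation}

\begin{lemma}\label{gap}
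In a maximal tower, let $4\leq i\leq m-3$ and $y\in Y_i$. Then one of the
following holds.
\begin{enumerate}
\item[(a)] There are a set $N$ with $s(N)=\{y\}$ and a vertex $c\in T-N$ such
that $V-N\subseteq Y_i\cup\{c\}$.
\item[(b)] There are a set $N$ with $s(N)=\{y\}$ and vertices $a\in T$,
$b\in W-T$ such that $N\cap M_i=\{a\}$ and $N-M_{i+2}=\{b\}$.
\item[(c)] The vertex $y$ is interior to a ladder that contains no pivot and has
ends $a\in T$ and $b\in\wh W-T$.
\end{enumerate}
Moreover, $|i-e_\lambda|\leq2$ for some type $\lambda$. Consequently a maximal
tower has at most $25$ nonempty gaps.
\end{lemma}

\begin{proof}
\emph{Suppose first that $y$ is separating.} Take $N$ with $s(N)=\{y\}$ and with
a proper trace. Since the tower is maximal,
\begin{equation}\label{sat}
\text{no set $L$ with $M_i\cup\{x_i\}\subseteq L\subseteq M_{i+1}-\{y\}$
satisfies $s(L)\subseteq\{y\}$.}
\end{equation}

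Assume $|N\cap M_i|\geq2$. Then $x_i\in N$ by Lemma~\ref{cross}(i). Also
$x_{i+1}\in N$, for otherwise $L=M_i\cup(N\cap M_{i+1})$ contradicts \eqref{sat}.
Lemma~\ref{cross}(ii) and (iii) now give $N\cup M_{i+1}=V$ and $|M_i-N|\leq1$.
As $W\not\subseteq N$, we obtain (a). Let $\lambda$ be the type with which the
vertices of $N$ see $c$. Some vertex sees $c$ with another type, and all such
vertices lie in $Y_i$. Hence $e_\lambda=i$.

Assume $|N\cap M_i|\leq1$, and suppose that $x_{i+1},x_{i+2}\in N$. Put
$K=M_{i+1}-(N\cup\{y\})$. Each vertex of $K$ sees all of $N$ as it sees
$x_{i+2}$, which is uniform on $K$. So no vertex of $N$ splits $K$, and
$s(K)\subseteq\{y\}$. Since $|M_i|\geq3$, the set $K\cap M_i=M_i-N$ has at least
two elements. Some vertex splits it. This vertex is not $y$, which is uniform on
$M_i$, so it is $x_i$ and it belongs to $K$. Then $L=K\cup M_i$ contradicts
\eqref{sat}. Therefore $x_l\notin N$ for some $l\in\{i+1,i+2\}$, and
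$|N-M_l|\leq1$ by Lemma~\ref{cross}(iii). As $|N\cap W|\geq2$, we obtain (b).
Here
\[
\emptyset\neq s(a,b)\subseteq(N\cup\{y\})-\{a,b\}\subseteq M_{i+2}-M_i,
\]
so $e_{[a,b]}\in\{i,i+1\}$ by \eqref{E}.

\emph{Suppose now that $y$ is not separating.} By Proposition~\ref{ladders}, $y$
lies in the interior $J$ of a ladder $v_0,\dots,v_{r+1}$ that has its ends in
$\wh W$ and contains no pivot. By (L1), a vertex off the ladder splits either
all the pairs of terms of opposite parities, or none. Let $\Delta$ be the set of
vertices off the ladder that split them all. It is nonempty, since the vertices
of the ladder do not form an interval. Let $v_t\in J$ and $j\geq2$.
\begin{itemize}
\item \emph{If $v_t\in M_j$ and $j<m$, then $\Delta\subseteq M_{j+1}$.} The pair
$\{v_{t-1},v_{t+1}\}$ is split by $v_t$ but not by $x_1\in M_j$, so its elements
are not both uniform on $M_j$. Thus $M_j$ contains two consecutive terms, and
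$\Delta\subseteq M_j\cup\{x_j\}$.
\item \emph{If $v_t\notin M_j$, then $\Delta\not\subseteq M_{j-1}$.} Here $v_t$
is uniform on $M_j$, so $v_{t-1}$ and $v_{t+1}$ are not both in $M_j$. Thus two
consecutive terms are uniform on $M_j$. If $\Delta$ meets $M_{j-1}$, it
therefore contains $x_{j-1}$.
\end{itemize}
Taking $v_t=y$ gives $\Delta\subseteq M_{i+2}$ and
$\Delta\not\subseteq M_{i-1}$. Applying the same two statements to an arbitrary
$v_t$ then gives $J\subseteq M_{i+3}-M_{i-2}$.

By (L1), $s(v_0,v_{r+1})\subseteq\Delta\cup J\subseteq M_{i+3}$. Moreover
$s(v_0,v_{r+1})$ contains a vertex $z\notin M_{i-2}$: take $z\in\Delta-M_{i-1}$
if $r$ is even, and $z=v_1$ if $r$ is odd. Since $z$ is uniform on $M_1$, the
ends are not both in $T$. If neither were in $T$, both would be uniform on
$M_m$, and $x_{m-1}$ would split them as $z$ does. But
$x_{m-1}\notin\Delta\cup J$. So (c) holds, and $|i-e_{[a,b]}|\leq2$ by \eqref{E}.

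Finally, each of the four types accounts for at most five indices $i$, and at
most five gaps have an index outside $\{4,\dots,m-3\}$.
\end{proof}

\begin{proposition}\label{threads}
Let $W$ be a frame of size $w$ that contains an indecomposable set $Z$. Then the
set of separating vertices is a union of at most $26w(w+1)$ threads.
\end{proposition}

\begin{proof}
The pivots of a maximal tower form at most $26$ threads, by Lemma~\ref{gap}. By
Lemma~\ref{tower}, it suffices to choose for each separating $x$ an interval
$N_x$ of $G-x$ with a proper trace, in such a way that at most $w(w+1)$ traces
occur. Note that an interval of $G-x$ either contains $Z$ or has at most one
vertex in $Z$.

Consider first the vertices $x$ for which some interval of $G-x$ with a proper
trace contains $Z$. Let $N_x$ be the smallest interval of $G-x$ containing $Z$.
If $W-N_x$ meets $W-N_y$, then $N_x$ and $N_y$ are nested, by the argument of
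Lemma~\ref{tower}. So the sets $W-N_x$ form a laminar family, and fewer than
$2w$ traces occur.

For every other separating $x$, let $N_x$ be maximal among the intervals of
$G-x$ that have at least two vertices in $W$ and do not contain $Z$. Suppose
that $x\neq y$ and $|N_x\cap N_y|\geq2$. By Lemma~\ref{cross}(i) we may assume
$x\in N_y$. The set $N_x\cup N_y$ has at most two vertices in $Z$, so it does
not contain $Z$, and $y\notin N_x$ by Lemma~\ref{cross}(ii). Hence $N_x\cup N_y$
is an interval of $G-y$, and $N_x\subseteq N_y$ by maximality. Thus, if we
replace each trace by the set of its $2$-subsets, we get a laminar family on
$\binom w2$ points. So fewer than $w(w-1)$ traces occur.
\end{proof}

\subsection{Generating the $(-k)$-critical graphs}

Consider three parallel even ladders $a,x_i,y_i,\dots,b$, where $i=1,2,3$. For
$i\neq j$, (L1) gives $[a,y_j]=[y_i,y_j]=[y_i,a]$. It follows that $a$ sees all
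their interior vertices of even index with a single type
$\tau_a=\tau_a^\star$. Likewise $b$ sees those of odd index with a single type
$\tau_b=\tau_b^\star$.

\begin{definition}
A graph $G'$ is an \emph{expansion} of $G$ in each of the following cases.
\begin{itemize}
\item[(E1)] $G'$ has a ladder $v_0,\dots,v_{r+1}$ with $r\geq6$, and
$G=G'-\{v_3,v_4\}$.
\item[(E2)] $G'$ has four parallel even ladders, and $G$ is obtained by deleting
the interior of one of them.
\item[(E3)] $G$ has a thread $p_1,\dots,p_m$ with base $B$ and $m\geq6$, and
$G'$ is obtained as follows. Choose $j$ with $2\leq j\leq m-3$, a type
$\alpha\in\{\alpha_3,\dots,\alpha_{m-3}\}$ and a type $\beta\neq\alpha$. Add a
vertex $p$ that sees $B_j$ with type $\alpha$ and $p_j$ with type $\beta$. Put
$[p_{j+1},p]=\beta_{j+1}$, and change $[p_{j+1},p_j]$ to $\alpha_{j+1}$. Every
other vertex sees $p$ as it sees $B$.
\end{itemize}
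\end{definition}

All three operations are explicit in terms of $G$. Operation (E1) continues the
pattern of Remark~\ref{pattern} for two more vertices, in a ladder of length at
least $4$. Operation (E3) inserts a letter into the word of a thread. Operation
(E2) starts from three parallel even ladders with ends $a,b$, an even $r\geq2$
and a type $\nu\neq[b,a]$. It adds vertices $v_1,\dots,v_r$ that agree on $V$
with $a$ (even indices) or with $b$ (odd indices). Writing $v_0=a$ and
$v_{r+1}=b$, the type $[v_i,v_j]$ for $i<j$ is $\tau_a$, $\tau_b$, $[a,b]$ or
$\nu$ when the parities of $(i,j)$ are (even, even), (odd, odd), (even, odd) or
(odd, even), respectively.

\begin{lemma}\label{short}
Let $G$ have order at least $5$ and a ladder $v_0,\dots,v_{r+1}$ with $r\geq4$.
For $1\leq j<r$, the graph $G$ is indecomposable if and only if
$G_j=G-\{v_j,v_{j+1}\}$ is.
\end{lemma}

\begin{proof}
If $G_j$ is indecomposable, apply Lemma~\ref{two}. Conversely, the remaining
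terms form a ladder $u_0,\dots,u_{r-1}$ of $G_j$. By (L3), the graphs $G_j$ with
these ladders are all isomorphic. Let $N$ be a nontrivial interval of this
graph. Membership in $N$ cannot alternate along $u_0,u_1,u_2,u_3$, since $u_1$
or $u_2$ would then split $N$. So two consecutive terms are both in $N$ or both
outside $N$. After changing $j$, we may assume that they are $v_{j-1}$ and
$v_{j+2}$. Then $N\cup\{v_j,v_{j+1}\}$ or $N$, respectively, is a nontrivial
interval of $G$.
\end{proof}

\begin{lemma}\label{bundle}
Let $G$ have three parallel even ladders, with interiors $J_1,J_2,J_3$. Then $G$
is indecomposable if and only if $G-J_3$ is.
\end{lemma}

\begin{proof}
We keep the notation $a,x_i,y_i,\dots,b$. If $a$ and $b$ are ideal, the
complement of $J_1$ is a nontrivial interval in both graphs. Assume that they
are not both ideal. If $G-J_3$ is indecomposable, we add the vertices of $J_3$
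in order, two at a time, and apply Lemma~\ref{two}.

Conversely, let $N$ be a nontrivial interval of $G-J_3$. By (L1), $N$ is an
interval of $G$ if $a,b\notin N$, and $N\cup J_3$ is one if $a,b\in N$. By
symmetry, the remaining case is $a\in N$ and $b\notin N$.

Suppose $x_i\notin N$ for some $i\in\{1,2\}$. Then $y_i\notin N$. The even terms
of $J_3$ agree with $y_i$ on $N$ (at $a$, use $\tau_a$), and the odd terms agree
with $b$ on $N$. So $N$ is an interval of $G$.

Suppose $x_1,x_2\in N$, and let $z\notin N\cup J_3$. Choose $i\in\{1,2\}$ with
$z\notin J_i$. Then $z$ sees the even terms of $J_3$ as it sees $a$, and the odd
terms as it sees $x_i$ (if $z=b$, use $\tau_b$). So $N\cup J_3$ is an interval
of $G$.
\end{proof}

\begin{proposition}\label{invariance}
Let $G'$ be an expansion of $G$. Then $G'$ is indecomposable if and only if $G$
is, and in that case the two graphs have the same noncritical vertices.
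\end{proposition}

\begin{proof}
(E1) The first assertion is Lemma~\ref{short}. The interior vertices of the
ladder are critical in both graphs. For any other vertex $z$, apply
Lemma~\ref{short} to $G'-z$; if $z$ is an end, omit it from the ladder.

(E2) The first assertion is Lemma~\ref{bundle}. The interior vertices are
critical in both graphs. If $z$ is on none of the ladders, apply
Lemma~\ref{bundle} to $G'-z$. Finally, suppose that the end $a$ is a vertex. In
either graph, deleting $\{x_i,y_i\}$ preserves indecomposability, by
Lemma~\ref{short} or Lemma~\ref{bundle}. By (L3), $a$ has the three neighbours
$x_1,x_2,x_3$ in the indecomposability graph. So $a$ is noncritical in both
graphs, by Lemma~\ref{deg}. The same applies to $b$.

(E3) Put $Q=\{p_1,\dots,p_{m-1}\}$, $Q'=Q\cup\{p\}$ and $R=V-Q$. We have
$G(R)=G'(R)$, and the types between $Q$ and $R$ are unchanged. Moreover $p$
agrees on $R$ with a vertex $p_l$ such that $3\leq l\leq m-3$ and
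$\alpha_l=\alpha$. Hence a set $N\subseteq R$ is an interval of $G$ exactly when
it is one of $G'$, and $N\cup Q$ is an interval of $G$ exactly when $N\cup Q'$
is one of $G'$. By Lemma~\ref{rigid}, all nontrivial intervals have one of these
forms. This proves the first assertion.

The vertices of $Q$ are critical in $G$, and those of $Q'$ in $G'$, by the
definition of a thread. For $z\in R$, the argument just given applies to $G-z$
and $G'-z$. Use the thread $p_1,\dots,p_{m-1}$ if $z=p_m$, and the thread
$p_2,\dots,p_m$ otherwise.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{main}
Let $k\geq0$.
\begin{enumerate}
\item The vertex set of a $(-k)$-critical graph is the union of a set $W$ of at
most $k+4$ vertices, of at most $26(k+4)(k+5)$ threads, and of pairwise disjoint
interiors of ladders with ends in $\wh W$.
\item A graph is $(-k)$-critical if and only if it is obtained by a finite,
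possibly empty, sequence of expansions from a $(-k)$-critical graph of order at
most $250(k+5)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the union of the set of noncritical vertices and an indecomposable
set of size at most $4$, and put $w=|W|$. Assertion 1 follows from
Propositions~\ref{ladders} and~\ref{threads}.

By Proposition~\ref{invariance}, it remains to bound the order of a
$(-k)$-critical graph that is not an expansion. Its ladders have length at most
$5$, and no four of its even ladders are parallel. By Remark~\ref{odd}, the
ladders of assertion~1 with two given ends have at most $3\cdot4+5=17$ interior
vertices in all. Each thread has at most $9$ vertices. Indeed, if $m\geq10$, two
of $\alpha_3,\dots,\alpha_{m-3}$ are equal, and removing one of these two letters
reverses an operation (E3). Since $w\leq k+4$, the order is at most
\[
w+9\cdot26\,w(w+1)+17\binom{w+4}{2}\leq250(k+5)^2. \qedhere
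\]
\end{proof}

The quadratic order of this bound cannot be lowered. Let $k\geq4$ and take an
undirected path on $k$ vertices. Substitute for each vertex $u$ a stable set
$\{u\}\cup\{u^v:v\neq u\}$. Then, for each pair $\{u,v\}$, switch the adjacency
between $u^v$ and $v^u$. The resulting graph $D_k$ has order $k^2$, and each
sequence $u,v^u,u^v,v$ is a ladder. By Lemma~\ref{two}, the graphs $D_k$ and
$D_k-\{u^v,v^u\}$ are indecomposable. By (L3) and Lemma~\ref{deg}, the
noncritical vertices are exactly the $k$ original ones, and the critical
vertices induce a perfect matching in $I(D_k)$.

The graph $D_k$ is not an expansion. Operation (E1) would give a path of six
critical vertices in $I(D_k)$. Operation (E2) would give four edges of the
matching whose ladders have the same ends, contrary to the uniqueness in
Lemma~\ref{deg}. Operation (E3) would give an isolated vertex of $I(D_k)$, namely
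$p_2$.

\section{Enumeration of the $(-k)$-critical graphs}

Fix a set $\Lambda$ of $q\geq2$ types that is closed under
$\lambda\mapsto\lambda^\star$. A \emph{$\Lambda$-graph} is a graph whose types
all lie in $\Lambda$. Examples are undirected graphs and tournaments ($q=2$),
oriented graphs ($q=3$) and all graphs ($q=4$). The number of possible letters
is $\rho=q(q-1)$. Graphs are counted up to isomorphism.

\subsection{The upper bound}

Consider a tower $M_1\subset\dots\subset M_m$ with trace $T$, and put
$\alpha_l=\alpha(x_l)$ for $l\geq2$. This agrees with the notation for threads
of consecutive pivots. An index $i$ is \emph{free} if neither
$(\alpha_2,\dots,\alpha_{i-1})$ nor $(\alpha_{i+1},\dots,\alpha_{m-1})$ is
constant. The free indices are consecutive, and lie between $4$ and $m-3$.

\begin{lemma}\label{free}
Let $i$ be a free index. Let $N$ be a set with a proper trace $T'$ and with
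$s(N)=\{y\}$, where $y\notin W$.
\begin{enumerate}
\item The sets $T$ and $T'$ are nested or disjoint.
\item If $y=x_i$, then $T'=T$.
\item If the tower is maximal and $i+1$ is also free, then $Y_i=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations, valid whenever $s(N)=\{y\}$ and $y\notin W$.
\begin{itemize}
\item[(A)] If $T\not\subseteq N$, then $\alpha_l$ is the same for all $l\geq2$
with $x_l\in N$. Indeed, a vertex of $T-N$ is uniform on $N$.
\item[(B)] If $N$ contains some $a\in T$ and some $b\in W-T$, then $\alpha_l$ is
the same for all $l$ with $2\leq l<m$ and $x_l\notin N\cup\{y\}$. Indeed,
$\alpha_l=[x_l,a]=[x_l,b]$, and $b$ is uniform on $M_m$.
\end{itemize}
Below, (i), (ii) and (iii) refer to Lemma~\ref{cross}.

1. Suppose that there are $a\in T\cap T'$, $b\in T'-T$ and $c\in T-T'$. At least
one of the following cases occurs.
\begin{itemize}
\item $y\notin M_i\cup\{x_i\}$ and $x_i\notin N$. Then $N\cap M_i=\{a\}$ by (i).
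\item $y\notin M_i\cup\{x_i\}$ and $x_i\in N$. Then $M_i-N=\{c\}$ by (iii).
\item $y\in M_{i+1}$ and $x_{i+1}\notin N$. Then $N-M_{i+1}=\{b\}$ by (iii).
\item $y\in M_{i+1}$ and $x_{i+1}\in N$. Then $N\cup M_{i+1}=V$ by (ii).
\end{itemize}
By (A) and (B), the sequence $(\alpha_2,\dots,\alpha_{i-1})$ is constant in the
first two cases, and $(\alpha_{i+1},\dots,\alpha_{m-1})$ is constant in the last
two. This contradicts the choice of $i$.

2. If $T'\subsetneq T$, then $x_l\in N$ for all $l<i$, by (i). If
$T\subsetneq T'$, then $x_l\notin N$ for all $l>i$, by (ii). If
$T\cap T'=\emptyset$, then $x_l\in N$ for all $l>i$, by (iii). In each case (A)
or (B) shows that $i$ is not free.

3. Suppose that $y\in Y_i$, and apply Lemma~\ref{gap}. Cases (a) and (b) are
excluded by (A) and (B). Consider case (c). If the ladder is odd, then
$\alpha_l=[x_l,a]=[x_l,b]$ is constant for $2\leq l<m$. If it is even, then $y$
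agrees with $a$ or with $b$ on the set of pivots. In the first case,
$\alpha_l=[x_l,y]$ is constant for $2\leq l<i$, because $y$ is uniform on $M_i$.
In the second, $\alpha_l=[x_l,y]=[x_l,b]$ is constant for $i+2\leq l<m$. So $i$
and $i+1$ are not both free.
\end{proof}

\begin{lemma}\label{overlap}
If $P$ and $P'$ are threads of a graph, then $P\cap P'$ is a union of at most
$14$ runs of consecutive vertices of $P$.
\end{lemma}

\begin{proof}
Write $P=(p_1,\dots,p_m)$ and $P'=(p'_1,\dots,p'_{m'})$, and let $B'$ be the
base of $P'$. Suppose that $p_i=p'_j$, with $3\leq i\leq m-2$ and
$6\leq j\leq m'-5$. Choose $g<j<h$ such that $p'_g$ and $p'_h$ are not among
$p_{i-2},\dots,p_{i+2}$. By Remark~\ref{delete}, $p_{i-1},\dots,p_{i+2}$ is a
thread of $G-p'_g$ and of $G-p'_h$. These graphs have the intervals $B'_g$ and
$B'_h$, respectively, and $p_i\in B'_h-B'_g$. By Lemma~\ref{rigid},
$p_{i-1}\in B'_h-B'_g\subseteq P'$. So only $4+10$ vertices can begin a maximal
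run.
\end{proof}

A thread is \emph{flat} if $\alpha_2=\dots=\alpha_m$. In particular, a thread
with one vertex is flat.

\begin{lemma}\label{code}
Fix $w$, $c$ and $d$. Consider the indecomposable $\Lambda$-graphs of order $n$
with a frame $W$ of size $w$ for which the set of separating vertices is the
union of at most $d$ pairwise disjoint threads and at most $c$ flat threads.
Their number is $O(n^{d-1}\rho^n)$ if $d\geq1$. It is at most
$n^{O(1)}(q-1)^n$ if $d=0$ and $q\geq3$.
\end{lemma}

\begin{proof}
List the threads with the $c$ flat ones last, and remove from each flat thread
the vertices of the earlier threads. By Lemma~\ref{overlap}, we may thus assume
that all the threads are disjoint, at the cost of a larger constant $c$. The
other vertices outside $W$ lie in the ladders of Proposition~\ref{ladders}.

Let $F$ consist of $W$, the first and last vertices of each thread, and the
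vertex $v_1$ of each of the odd ladders. Its size is bounded, by
Remark~\ref{odd}. For a thread $P$, put $P^\circ=P-F$. If $P'$ is another thread,
then $P'^\circ$ is contained in the base of $P$ or disjoint from it. This
follows from Remark~\ref{delete} and Lemma~\ref{rigid}, applied in $G-p_1$. We
record the following data.
\begin{itemize}
\item The graph $G(F)$ with the roles of its vertices, and, for each thread,
which vertices of $F$ and which sets $P'^\circ$ lie in its base. There are
boundedly many possibilities.
\item The word of each thread. For $m$ vertices there are at most $\rho^m$
possibilities, and at most $q(q-1)^m$ if the thread is flat.
\item The multiset of the ladders, each given by its ends, its length and the
types between its terms. By Remark~\ref{pattern}, a ladder of given length has
boundedly many descriptions.
\end{itemize}

These data determine the graph. Let $U$ be the union of $F$ and the threads. The
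types inside a thread $P$ are given by its word. For $p_i\in P^\circ$ and
$z\notin P$, the type $[p_i,z]$ is $\alpha_i$ if $z$ is in the base, and
$[p_1,z]$ otherwise. Applying this first to $z\in F$ and then to $z\in U-F$
determines $G(U)$. Next, each $v\in V-U$ is interior to a ladder that has a term
$\bar v\in\wh F$ of the same parity as $v$. By (L1), $[z,v]=[z,\bar v]$ for every
$z$ off that ladder. Applying this first to $z\in U$ and then to $z\in V-U$
determines $G$.

So, for some constant $C$, the number of graphs is at most the coefficient of
$t^{n-w}$ in
\[
C\,(1-\rho t)^{-d}\,\bigl(1-(q-1)t\bigr)^{-C}\prod_{r\geq2}(1-t^r)^{-C}.
\]
The infinite product converges for $|t|<1$, and $\rho>q-1\geq1$. Both estimates
follow.
\end{proof}

\begin{proposition}\label{upper}
For $k\geq3$, there are $O(n^{k-3}\rho^n)$ $(-k)$-critical $\Lambda$-graphs of
order $n$.
\end{proposition}

\begin{proof}
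Take for $W$ the set of noncritical vertices. Lemma~\ref{tower} gives at most
$2^k$ maximal towers, with distinct traces, whose pivots are the separating
vertices. By Lemma~\ref{free}(3), the pivots of free index in a tower form a
single thread. These threads are pairwise disjoint by Lemma~\ref{free}(2). Their
traces form a laminar family by Lemma~\ref{free}(1), so there are at most $k-2$
of them.

The other indices of a tower form an initial and a final segment. On each
segment $\alpha_l$ is constant, once its first and last indices are set aside.
By Lemma~\ref{gap}, the corresponding pivots form boundedly many flat threads.
We apply Lemma~\ref{code} with $d=k-2$.
\end{proof}

\subsection{The lower bound}

Let $k\geq3$, let $n$ be large, and put $\ell=n-k+2$. We choose:
\begin{itemize}
\item integers $0=j_1<j_2<\dots<j_{k-1}=\ell$ with $j_{h+1}-j_h\geq10$;
\item types $\alpha_1,\dots,\alpha_\ell\in\Lambda$ with
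$\alpha_{j_h+5}\neq\alpha_{j_h+6}$ for $1\leq h\leq k-2$;
\item types $\beta_i\in\Lambda-\{\alpha_i\}$ for $2\leq i\leq\ell$, and
$\gamma_h\in\Lambda-\{\alpha_{j_h+1}\}$ for $1\leq h\leq k-2$.
\end{itemize}
These data define a $\Lambda$-graph $G$ on
$\{u_1,\dots,u_\ell,z_1,\dots,z_{k-2}\}$ by
\begin{gather*}
[u_i,u_{i-1}]=\beta_i,\qquad [u_i,u_j]=\alpha_i\ \ (j\leq i-2),\qquad
[z_g,z_h]=\gamma_h\ \ (g<h),\\
[u_i,z_h]=\gamma_h\ \ (i\leq j_h),\qquad [u_i,z_h]=\alpha_i\ \ (i>j_h).
\end{gather*}

\begin{lemma}\label{example}
The graph $G$ is $(-k)$-critical. Its noncritical vertices are $u_1$, $u_\ell$
and $z_1,\dots,z_{k-2}$.
\end{lemma}

\begin{proof}
For $1<i<\ell$, the set $\{u_1,\dots,u_{i-1}\}\cup\{z_h:j_h<i\}$ is a nontrivial
interval of $G-u_i$. So it suffices to show that $U\cup Z$ is indecomposable
whenever $Z\subseteq\{z_1,\dots,z_{k-2}\}$ and $U=\{u_e,\dots,u_f\}$, with
$e\in\{1,2\}$ and $f\in\{\ell-1,\ell\}$.

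Put $C_h=\{u_{j_h+5},u_{j_h+6}\}$. This pair is split by $u_e$, $u_{e+1}$ and
$z_h$. It is not split by $u_f$, nor by any $z_{h'}$ with $h'>h$.

Let $N$ be an interval of $G(U)$ with $|N|\geq2$. It is not contained in
$\{u_e,u_{e+1},u_f\}$, since $u_{e+2}$ splits $\{u_e,u_{e+1}\}$, and $u_f$ agrees
on $C_1$ with neither $u_e$ nor $u_{e+1}$. By Lemma~\ref{rigid}, $N$ contains the
thread $u_{e+2},\dots,u_f$ of $G(U)$. Then $C_1\subseteq N$, whence $N=U$. Thus
$U$ is indecomposable.

No two of the $z_h$ agree on $U$, as the pairs $C_h$ show. Nor does $z_h$ agree
on $U$ with any $u_i\in U$. They are distinguished by $u_{i+1}$ if
$j_h\leq i<f$, and on $C_h$ if $i=f$. If $i<j_h$, they are distinguished on
$\{u_{i-2},u_{i-1}\}$ when $i\geq e+2$, and on $C_1$ when $i\leq e+1$. Hence an
interval of $G(U\cup Z)$ with at least two elements has two elements in $U$, and
so contains $U$. It then contains $Z$, because each $z_h$ splits $U$.
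\end{proof}

Combining the two bounds gives our second result.

\begin{theorem}\label{count}
For each fixed $k\geq3$, the number of $(-k)$-critical $\Lambda$-graphs of order
$n$ is $\Theta\bigl(n^{k-3}(q(q-1))^n\bigr)$ as $n\to\infty$. In particular, it
is $\Theta(n^{k-3}12^n)$ for all graphs, $\Theta(n^{k-3}6^n)$ for oriented
graphs, and $\Theta(n^{k-3}2^n)$ for tournaments and for undirected graphs.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{upper}. For the lower bound, the data of
Lemma~\ref{example} can be chosen in $\Theta(n^{k-3}\rho^n)$ ways. They can be
recovered from the graph once its $k$ noncritical vertices are named. Indeed,
$u_{i+1}$ is the only vertex outside $\{z_1,\dots,z_{k-2}\}$ that splits
$\{z_1,u_1,\dots,u_i\}$. For $h\geq2$, the integer $j_h$ is the largest $j$ such
that $z_h$ is uniform on $\{u_1,\dots,u_j\}$. The types, except the unused
$\gamma_1$, are then read off. So each isomorphism class arises at most
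$q\cdot k!$ times.
\end{proof}

The hypothesis $k\geq3$ is necessary, as the last proposition shows.

\begin{proposition}
For $n\geq5$, the number of $(-2)$-critical graphs of order $n$ lies between
$3^{n-1}/2$ and $n^{O(1)}3^n$.
\end{proposition}

\begin{proof}
A graph whose underlying undirected graph is a path on $n\geq5$ vertices is
$(-2)$-critical. This gives the lower bound.

Let $a$ and $b$ be the noncritical vertices of a $(-2)$-critical graph $G$.
Choose $t\in s(a,b)$ and use the frame $\{a,b,t\}$. The trace $T$ of a maximal
tower $M_1\subset\dots\subset M_m$ is $\{a,t\}$ or $\{b,t\}$. The sets
$M_1,\dots,M_{m-1}$ form a tower for the frame $W'=\{a,b,t,x_m\}$. Suppose that
this shorter tower has a free index $i$. For every $y\neq x_i$, the set
$M_i-\{y\}$ is a nontrivial interval of $G-\{x_i,y\}$, so $x_i$ is isolated in
$I(G)$. By Proposition~\ref{ladders}, applied to the frame $\{a,b,x_m\}$, some
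interval of $G-x_i$ contains exactly two of $a,b,x_m$. Its trace on $W'$ is
proper and differs from $T$, contrary to Lemma~\ref{free}(2).

So the shorter tower has no free index. As in Proposition~\ref{upper}, the
pivots $x_1,\dots,x_m$ then form boundedly many flat threads. We conclude by
Lemma~\ref{tower} and Lemma~\ref{code}, with $d=0$ and $q=4$.
\end{proof}

\end{document}
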